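\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\BB}{\mathbf B}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\flux}{flux}

\begin{document}

\title{Removable sets for continuous minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the removable sets for continuous solutions of the minimal surface equation on bounded domains of $\R^n$, $n\ge2$. They are exactly the sets of zero $(n-1)$-dimensional Hausdorff measure. Thus the classical sufficient condition of Nitsche and De Giorgi-Stampacchia is also necessary, even if the solution is known to be continuous across the singular set.

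Outside any compact set of positive $(n-1)$-dimensional measure, we construct a minimal graph with nonzero flux that is continuous across the set. If the set meets a $C^2$ hypersurface in positive measure, the graph can be taken Lipschitz. Otherwise, the construction rests on the second order rectifiability of the vertical parts of limits of mean convex graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Om$ be a bounded domain in $\R^n$ with $n\ge2$, and let $E\neq\Om$ be a relatively closed subset of $\Om$. Put $T(p)=p/\sqrt{1+|p|^2}$ for $p\in\R^n$. We consider $C^2$ solutions on $\Om\setminus E$ of the minimal surface equation
\begin{equation}\label{MSE}
\dv T(Du)=\dv\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0.
\end{equation}
The set $E$ is \emph{removable} for a class of such solutions if each member of the class extends to a solution on $\Om$. The analogue for \eqref{MSE} of Painlev\'e's problem is to describe the removable sets in geometric terms.

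The subject starts with the theorem of Bers \cite{B} that isolated singularities are removable in dimension two (see also Finn \cite{F}). In 1965, Nitsche \cite{N} for $n=2$ and De Giorgi-Stampacchia \cite{DS} for all $n$ proved that compact sets with $\Hm^{n-1}(E)=0$ are removable for arbitrary solutions. Miranda \cite{Mi} and Simon \cite{Si} extended this to relatively closed sets. In 2005, Pokrovskii \cite{P} showed for $0<\alpha<1$ that $E$ is removable in the class $C^{1,\alpha}_{loc}(\Om)$ if and only if $\Hm^{n-1+\alpha}(E)=0$. Hence a set that is removable for continuous solutions has Hausdorff dimension at most $n-1$. To our knowledge, the case of a general set of dimension $n-1$ and positive $\Hm^{n-1}$-measure has remained open. We settle it as follows.

\begin{theorem}\label{main}
For $\Om$ and $E$ as above, the following statements are equivalent.
\begin{enumerate}
\item $\Hm^{n-1}(E)=0$.
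\item Every solution of \eqref{MSE} on $\Om\setminus E$ extends to a solution on $\Om$.
\item Every $u\in C^0(\overline\Om)$ that solves \eqref{MSE} on $\Om\setminus E$ is a solution on $\Om$.
\end{enumerate}
\end{theorem}

We detect singularities by their flux. Let $K\subset B_1$ be compact, and let $u$ solve \eqref{MSE} on $B_2\setminus K$. We define
\begin{equation}\label{flux}
\flux(u)=\int T(Du)\cdot D\phi,
\end{equation}
where $\phi$ is any Lipschitz function with compact support in $B_2$ that equals $1$ near $K$. This number does not depend on $\phi$, and it vanishes if $u$ extends to a solution on $B_2$.

Solutions with nonzero flux arise from the equation $-\dv T(Du)=\si$, where $\si$ is a small Frostman measure on $K$. The mean curvature equation with measure data has been studied by Ziemer \cite{Z}, Dai-Trudinger-Wang \cite{DTW} and Leonardi-Comi \cite{LC}; see Phuc-Torres \cite{PT} for general bounded vector fields. The implication $(2)\Rightarrow(1)$ is a short consequence of this theory. We record a quantitative form of it in $\S2$: the capacity given by the largest possible flux is comparable to the Hausdorff content of $K$.

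The substance of Theorem \ref{main} is $(3)\Rightarrow(1)$. Solutions with measure data are in general only BV functions, and their graphs may have vertical parts over $K$. For the Laplacian, one obtains a continuous potential by restricting the measure and applying the Evans-Vasilesco continuity principle (see \cite{C}). That argument uses linearity. We instead let the solution itself select the part of the measure that is kept. There are two cases.

\begin{theorem}\label{rough}
There is a constant $\ep_n>0$ with the following property. Let $K\subset B_1$ be compact, and let $\si$ be a Radon measure supported in $K$ with
\begin{equation}\label{growth}
\si(B_r(x))\le\ep_nr^{n-1}\qquad\text{for all }x\in\R^n,\ r>0.
\end{equation}
Suppose that $\si$ vanishes on every $C^2$ hypersurface. Then for each $\delta>0$ there is a function $u\in C^0(\overline B_2)$ that solves \eqref{MSE} on $B_2\setminus K$, vanishes on $\p B_2$, and has $\flux(u)\ge\si(K)-\delta$.
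\end{theorem}

For instance, the planar four-corner Cantor set is not removable for continuous minimal graphs, although it has finite length and almost all of its projections are null.

\begin{theorem}\label{smooth}
Let $K\subset B_1$ be a compact set with $\Hm^{n-1}(K\cap\Gamma)>0$ for some $C^2$ hypersurface $\Gamma$. Then there is a Lipschitz function $u$ on $\overline B_2$ that solves \eqref{MSE} on $B_2\setminus K$, vanishes on $\p B_2$, and has $\flux(u)>0$.
\end{theorem}

In $\S3$, we study graphs whose mean curvature is nonnegative and obeys \eqref{growth}. Their limits are touched by balls almost everywhere, so a measure as in Theorem \ref{rough} cannot charge the projections of their vertical parts. This yields a uniform modulus of continuity outside a set of small measure (Proposition \ref{oscprop}). In $\S4$, we switch off the source wherever the solution violates this modulus. A fixed point of this procedure obeys the modulus everywhere and keeps most of the flux, which proves Theorem \ref{rough}. In $\S5$, we switch off the source where the gradient is large, and prove Theorem \ref{smooth} by estimating half a tangential derivative of the gradient. Theorem \ref{main} is deduced in $\S6$.

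\medskip
\noindent{\bf Notational convention.}
Open balls in $\R^n$ and $\R^{n+1}$ are written $B_r(x)$ and $\BB_r(z)$ respectively, and $B_r=B_r(0)$. We write $\Hm^k$ for Hausdorff measure, $\Hm^k_\infty$ for Hausdorff content, $|S|$ for the Lebesgue measure of $S$, and $\mathrm{Per}(S)$ for its perimeter. Integrals with no indicated measure are Lebesgue integrals. Until $\S5$, the positive constants $c,C$ depend only on $n$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\section{Graphs with small mean curvature and the flux capacity}

By the trace inequality of Maz'ya and Meyers-Ziemer \cite{MZ}, we can fix $\ep_n>0$ so that \eqref{growth} implies
\begin{equation}\label{trace}
\int|\phi|\,d\si\le\frac12\int|D\phi|\qquad\text{for all }\phi\in C^\infty_c(\R^n).
\end{equation}
We call a function $f$ \emph{admissible} if $f\in C^1_c(B_1)$, $f\ge0$, and the measure $f\,dx$ satisfies \eqref{growth}. For such a measure, \eqref{trace} extends by mollification to compactly supported BV functions.

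\begin{lemma}\label{exist}
For every admissible $f$, there is a unique $u_f\in C^2(\overline B_2)$ with
\begin{equation}\label{PMC}
-\dv T(Du_f)=f\quad\text{on }B_2,\qquad u_f=0\quad\text{on }\p B_2.
\end{equation}
There is a constant $\La\ge2$ depending only on $n$ such that
\begin{equation}\label{bounds}
0\le u_f(x)\le\La(2-|x|),\qquad\int_{B_2}\sqrt{1+|Du_f|^2}\le\La.
\end{equation}
On any $C^1$-bounded set of admissible functions, the map $f\mapsto u_f$ is continuous for the uniform norms and has precompact image in $C^0(\overline B_2)$.
\end{lemma}

\begin{proof}
The function $f$ satisfies \eqref{trace} and vanishes on the boundary of the convex domain $B_2$. Under these conditions, \eqref{PMC} has a unique solution $u\in C^2(\overline B_2)$ by Theorem 16.10 in \cite{GT}. The maximum principle gives $u\ge0$.

For $s\ge0$, let $A_s=\{u>s\}$. Testing \eqref{PMC} with $(u-s)_+$, we obtain
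$$\int_{A_s}|Du|-|A_s|\le\int_{A_s}T(Du)\cdot Du=\int f(u-s)_+\le\frac12\int_{A_s}|Du|.$$
So $\int_{A_s}|Du|\le2|A_s|$, and $s=0$ gives the area bound. By the Sobolev and H\"older inequalities, $y(s)=\int(u-s)_+$ satisfies
$$y(s)\le C|A_s|^{1+1/n}=C(-y'(s))^{1+1/n}\qquad\text{for a.e. }s,$$
and $y(0)\le C$. Hence $M:=\sup u\le C$. For a unit vector $e$, the function $u$ solves \eqref{MSE} on $B_2\cap\{x\cdot e>1\}$. Comparison with an affine function gives $u\le M(2-x\cdot e)$ there. This proves \eqref{bounds}.

Suppose now that $f$ ranges over a $C^1$-bounded set. The interior gradient estimate (Theorem 16.5 in \cite{GT}) and elliptic regularity bound $u_f$ in $C^{2,\alpha}_{loc}(B_2)$. Together with \eqref{bounds}, this gives precompactness. Continuity then follows from uniqueness.
\end{proof}

We will use the following consequence several times.

\begin{lemma}\label{limit}
Let $K\subset B_1$ be compact. Let $f_j$ be admissible functions whose supports eventually lie in any given neighborhood of $K$. Then a subsequence of $u_{f_j}$ converges in $C^2_{loc}(B_2\setminus K)$ to a solution $u$ of \eqref{MSE}, and $\flux(u)=\lim\int f_j$ along this subsequence.
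\end{lemma}

\begin{proof}
The convergence follows from \eqref{bounds} and the interior estimates for \eqref{MSE}. For $\phi$ as in \eqref{flux} and large $j$, we have $\int T(Du_{f_j})\cdot D\phi=\int f_j$.
\end{proof}

Frostman's lemma (Theorem 8.8 in \cite{Ma}) says that every compact set $K$ supports a measure $\si$ satisfying \eqref{growth} and $\si(K)\ge c\Hm^{n-1}_\infty(K)$. Recall that $\Hm^{n-1}_\infty$ and $\Hm^{n-1}$ have the same null sets, and that a measure satisfying \eqref{growth} vanishes on them.

\begin{proposition}\label{capacity}
For a compact set $K\subset B_1$, let $\mathrm{cap}(K)$ be the supremum of $\flux(u)$ over all solutions of \eqref{MSE} on $B_2\setminus K$. Then
$$c\Hm^{n-1}_\infty(K)\le\mathrm{cap}(K)\le C\Hm^{n-1}_\infty(K).$$
\end{proposition}

\begin{proof}
Mollification preserves \eqref{growth}. So the lower bound follows from Lemma \ref{limit}, applied to mollifications of a Frostman measure.

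For the upper bound, cover $K$ by finitely many balls $B_{r_i}(x_i)$ with $x_i\in K$. If all $r_i<1/4$, take $\phi=\max_i\min\{1,(2-|x-x_i|/r_i)_+\}$ in \eqref{flux}. Otherwise, take a fixed cut-off function equal to $1$ on $B_1$. Since $|T|\le1$, we get $\flux(u)\le C\sum r_i^{n-1}$ in both cases.
\end{proof}

\section{Vertical parts of limits of mean convex graphs}

In the next two lemmas, $f$ is admissible and $u=u_f$. We denote by $G$ the graph of $u$ over $\overline B_2$, and by $U=\{(x,t)\in B_2\times\R\,|\ t<u(x)\}$ its subgraph. The vector field
$$X(x,t)=\frac{(-Du(x),1)}{\sqrt{1+|Du(x)|^2}}$$
on $B_2\times\R$ has unit length, satisfies $\dv X=f$, and is the outer normal of $U$ along $G$. The first lemma is the usual density estimate for quasiminimal boundaries (compare David-Semmes \cite{DaS}).

\begin{lemma}\label{density}
For $z\in G\cap(B_{3/2}\times\R)$ and $0<r\le1/2$,
\begin{equation}\label{AD}
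cr^n\le\Hm^n(G\cap\BB_r(z))\le Cr^n.
\end{equation}
Moreover, there is $\eta\in(0,1/4)$ depending only on $n$ with the following property. If $z\in G\cap(B_{5/4}\times\R)$ and $0<r\le1/10$, then $\BB_{2\eta r}(q)\subset U$ for some $q\in\BB_{r/2}(z)$.
\end{lemma}

\begin{proof}
Put $S=U\cap\BB_r(z)$, $v(r)=|S|$, $w(r)=|\BB_r(z)\setminus U|$ and $a(r)=\Hm^n(G\cap\BB_r(z))$. Applying \eqref{trace} to the horizontal slices of $S$, we get $\int_Sf\le\frac12\mathrm{Per}(S)$. For a.e. $r$, the divergence theorem for $X$ on $S$ and on $\BB_r(z)\setminus\overline U$ gives
$$a-v'\le\int_Sf\le\frac12(a+v'),\qquad 0\le\int_{\BB_r(z)\setminus U}f\le w'-a.$$
Thus $a\le3v'$ and $a\le w'\le Cr^n$. The isoperimetric inequality now yields $v^{n/(n+1)}\le Cv'$ and $w^{n/(n+1)}\le Cw'$. Both $v$ and $w$ are positive for $r>0$, so
\begin{equation}\label{volume}
\min\{v(r),w(r)\}\ge cr^{n+1}.
\end{equation}
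The relative isoperimetric inequality in $\BB_r(z)$ completes the proof of \eqref{AD}.

For the second assertion, \eqref{AD} shows that a maximal $\eta r$-separated subset of $G\cap\BB_r(z)$ has at most $C\eta^{-n}$ points. So the points of $\BB_{r/2}(z)$ within distance $2\eta r$ of $G$ occupy volume at most $C\eta r^{n+1}$. By \eqref{volume}, this is less than $v(r/2)$ if $\eta$ is small.
\end{proof}

For a compact set $S\subset\R^{n+1}$ and $\rho>0$, let $S^\rho$ be the set of points of $S$ that lie on the boundary of some open ball of radius $\rho$ disjoint from $S$. It is compact, and it grows as $\rho$ decreases. The next lemma is a contact set estimate of Alexandrov-Bakelman-Pucci type, in the spirit of Almgren \cite{A} and Sch\"atzle \cite{Sc}.

\begin{lemma}\label{contact}
For $z\in G\cap(B_{5/4}\times\R)$ and $0<r\le1/10$,
$$\Hm^n_\infty\left(G^{\eta r}\cap\overline{\BB}_{2r}(z)\right)\ge cr^n.$$
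\end{lemma}

\begin{proof}
Put $Q=G^{\eta r}\cap\overline\BB_{2r}(z)$, and take $q$ from Lemma \ref{density}. For $\xi\in\BB_{\eta r}(q)$, let $\zeta$ be a nearest point of $G$ to $\xi$, and let $s=|\xi-\zeta|$. Then $\eta r\le s\le r$ and $\BB_s(\xi)\subset U$. Hence $\zeta\in Q$ and $\xi=\zeta-sX(\zeta)$.

Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $DX$ on $T_\zeta G$. Their sum is $f\ge0$, and the touching ball forces $s\kappa_i\le1$. By the arithmetic-geometric mean inequality, the Jacobian of the map $(\zeta,s)\mapsto\zeta-sX(\zeta)$ at such a pair satisfies
$$0\le\prod_{i=1}^n(1-s\kappa_i)\le\left(1-\frac{sf}n\right)^n\le1.$$
The area formula gives $|\BB_{\eta r}(q)|\le r\Hm^n(Q)$. Finally, $Q\subset B_{3/2}\times\R$, so the upper bound in \eqref{AD} implies $\Hm^n(Q)\le C\Hm^n_\infty(Q)$.
\end{proof}

We need the following case of the structure theorem of Menne-Santilli \cite{MS}.

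\begin{theorem}[\cite{MS}]\label{MSthm}
Let $A\subset\R^n$ be closed. The points of $A$ that lie on the boundary of an open ball disjoint from $A$ are covered, up to an $\Hm^{n-1}$-null set, by countably many $C^2$ hypersurfaces.
\end{theorem}

We can now prove the main estimate. Its point is that $r$ does not depend on $f$.

\begin{proposition}\label{oscprop}
Let $\si$ be as in Theorem \ref{rough}. For all $t,\delta>0$, there is $r\in(0,1)$ such that
$$\si\left(\{x\in K\,|\ \osc_{B_r(x)}u_f>t\}\right)\le\delta\qquad\text{for every admissible }f.$$
\end{proposition}

\begin{proof}
Suppose not. Then there are solutions $u_i=u_{f_i}$ such that the sets
$$Z_i=\{x\in K\,|\ \osc_{B_{1/i}(x)}u_i>t\}$$
satisfy $\si(Z_i)>\delta$. By \eqref{bounds}, we may pass to a subsequence along which the graphs $G_i$ of $u_i$ converge in the Hausdorff distance to a compact set $S\subset\R^{n+1}$.

\emph{Step 1: $S$ has a vertical part over a set of positive measure.}
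The set of points lying in infinitely many $Z_i$ has $\si$-measure at least $\delta$. If $x$ is such a point, then $u_i(B_{1/i}(x))$ is an interval of length greater than $t$ for infinitely many $i$. So $S$ contains a vertical segment of length $t$ over $x$. Each such segment contains one with rational endpoints. Hence there is a nondegenerate compact interval $I$ such that the closed set
$$A=\{x\in K\,|\ \{x\}\times I\subset S\}$$
has $\si(A)>0$.

\emph{Step 2: $S$ is touched by balls almost everywhere.}
Put $S_0=S\cap(B_{5/4}\times\R)$ and $S_+=S_0\cap\bigcup_{k\ge1}S^{1/k}$. Suppose that $N$ points of $S_0$ are $4r$-separated, with $r\le1/2$. Approximating them by points of $G_i$ and using \eqref{AD} and \eqref{bounds}, we get $Ncr^n\le\La$. Therefore $\Hm^n(S_0)<\infty$.

Fix $z\in S_0$, points $z_i\in G_i$ with $z_i\to z$, and $r\le1/10$ with $\overline\BB_{2r}(z)\subset B_{5/4}\times\R$. A subsequence of the compact sets $Q_i=G_i^{\eta r}\cap\overline\BB_{2r}(z_i)$ converges to a compact set $Q$. The touching balls pass to the limit, so $Q\subset S_+\cap\overline\BB_{2r}(z)$. Every open cover of $Q$ covers $Q_i$ for large $i$ in this subsequence. Hence Lemma \ref{contact} gives
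$$\Hm^n\left(S_+\cap\overline\BB_{2r}(z)\right)\ge\Hm^n_\infty(Q)\ge cr^n.$$
So $S_+$ has positive lower density at every point of $S_0$. On the other hand, a Borel set of finite $\Hm^n$-measure has density zero at $\Hm^n$-almost every point of its complement (Theorem 6.2 in \cite{Ma}). We conclude that
\begin{equation}\label{touch}
\Hm^n(S_0\setminus S_+)=0.
\end{equation}

\emph{Step 3: the contradiction.}
By \eqref{growth}, the product of $\si$ with Lebesgue measure on $\R$ gives mass at most $Cr^n$ to each ball of radius $r$. So it vanishes on $\Hm^n$-null sets. By \eqref{touch} and Fubini's theorem, for $\si$-a.e. $x\in A$ there is an interior point $\tau$ of $I$ with $(x,\tau)\in S_+$.

Take an open ball disjoint from $S$ with $(x,\tau)$ on its boundary. It misses the segment $\{x\}\times I$, so its center has height $\tau$. Its section at this height is an open ball of $\R^n$ that is disjoint from $A$ and has $x$ on its boundary. By Theorem \ref{MSthm}, $\si$-almost all of $A$ is covered by countably many $C^2$ hypersurfaces. The hypothesis on $\si$ then gives $\si(A)=0$, contrary to Step 1.
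\end{proof}

\section{Existence of continuous solutions with positive flux}

\begin{proof}[Proof of Theorem \ref{rough}]
By Proposition \ref{oscprop}, we can choose radii $r_k$ decreasing to $0$, with $r_1<\min\{1/10,\dist(K,\p B_1)\}$ and $\La r_k\le2^{-k}$, such that
\begin{equation}\label{rk}
\si\left(\{x\in K\,|\ \osc_{B_{4r_k}(x)}u_f>2^{-k}\}\right)\le2^{-k}\delta
\end{equation}
for all $k\ge1$ and all admissible $f$. Let $\varphi_j\ge0$ be a mollifier with compact support in $B_{r_j}$, and put $\si_j=\varphi_j*\si$. Then $\si_j$ is admissible and $\int\si_j=\si(K)$.

\emph{Step 1: a fixed point.}
Fix $j$. For $v\in C^0(\overline B_2)$, define
$$g_v(x)=\max_{1\le k\le j}2^k\osc_{B_{2r_k}(x)}v\quad\text{on }B_{3/2},\qquad\Phi_v=\varphi_j*\chi(g_v)\quad\text{on }B_1.$$
Then $0\le\Phi_v\le1$, and for $x\in B_1$ we have
\begin{align}
\Phi_v(x)&=0\qquad\text{if }\osc_{\overline B_{r_k}(x)}v\ge2^{1-k}\text{ for some }k\le j,\label{off}\\
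\Phi_v(x)&=1\qquad\text{if }\osc_{B_{3r_k}(x)}v\le2^{-k}\text{ for all }k\le j.\label{on}
\end{align}
The functions $\Phi_v\si_j$ are admissible, are bounded in $C^1$ independently of $v$, and depend continuously on $v$. By Lemma \ref{exist}, $v\mapsto u_{\Phi_v\si_j}$ is a continuous map of $C^0(\overline B_2)$ into a compact subset of it. Schauder's theorem provides a fixed point $u_j$. Thus $u_j=u_{f_j}$ with $f_j=\Phi_{u_j}\si_j$.

\emph{Step 2: equicontinuity.}
We claim that for $k\le j$ and $x,y\in\overline B_2$,
\begin{equation}\label{modulus}
|u_j(x)-u_j(y)|\le2^{1-k}\qquad\text{whenever }|x-y|\le r_k.
\end{equation}
We compare $u_j$ with its translates, as in the classical Haar-Rad\'o argument. Fix $h\in\R^n$ with $|h|\le r_k$. On $W=B_2\cap(B_2-h)$, consider
$$w(x)=u_j(x)-u_j(x+h)-2^{1-k}.$$
Every $x\in\p W$ is within distance $r_k$ of $\p B_2$. So \eqref{bounds} gives $w\le\La r_k-2^{1-k}<0$ on $\p W$, and $w_+$ has compact support in $W$. By \eqref{off}, $f_j=0$ on $\{w>0\}$. Testing the equations of $u_j$ and $u_j(\cdot+h)$ with $w_+$, we obtain
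$$\int_W\big(T(Du_j)-T(Du_j(\cdot+h))\big)\cdot Dw_+=-\int_Wf_j(\cdot+h)\,w_+\le0.$$
Since $T$ is strictly monotone, $Dw_+=0$ a.e., and so $w_+=0$. This proves \eqref{modulus}. For each $k$, it applies to all but finitely many of the continuous functions $u_j$. Hence the sequence $u_j$ is equicontinuous on $\overline B_2$.

\emph{Step 3: the flux.}
Let $Y_k=\{x\in B_1\,|\ \osc_{B_{3r_k}(x)}u_j>2^{-k}\}$ for $k\le j$. If $x\in K$, $|y|<r_j$ and $x+y\in Y_k$, then $\osc_{B_{4r_k}(x)}u_j>2^{-k}$. Therefore \eqref{rk} gives $\int_{Y_k}\si_j\le2^{-k}\delta$. By \eqref{on},
$$\int f_j\ge\int\si_j-\sum_{k=1}^j\int_{Y_k}\si_j\ge\si(K)-\delta.$$
By the Arzel\`a-Ascoli theorem, a subsequence of $u_j$ converges uniformly to a function $u\in C^0(\overline B_2)$ that vanishes on $\p B_2$. Lemma \ref{limit} shows that $u$ solves \eqref{MSE} on $B_2\setminus K$ and that $\flux(u)\ge\si(K)-\delta$.
\end{proof}

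\section{Lipschitz solutions for subsets of $C^2$ hypersurfaces}

Write points of $\R^n$ as $(y,t)\in\R^{n-1}\times\R$. For a scalar or vector valued $g\in C^1_c(\R^n)$, let $\|g\|$ be its norm in $L^2(\R^n)$, and let $\|g\|_t$ be the norm of $g(\cdot,t)$ in $L^2(\R^{n-1})$. Let $\hat g(\xi,t)$ be the unitary Fourier transform in $y$, and put $\Delta_hg(y,t)=g(y+h,t)-g(y,t)$. By Plancherel's theorem, there is $c_n>0$ with
\begin{equation}\label{half}
[g]^2:=\iint|\xi|\,|\hat g(\xi,t)|^2\,d\xi\,dt=c_n\int_{\R^{n-1}}\|\Delta_hg\|^2\frac{dh}{|h|^n}.
\end{equation}
The next lemma is a fractional version of Nirenberg's difference quotient method.

\begin{lemma}\label{slice}
Let $L,\lambda\ge1$, and let $a:\R^{n-1}\times\R^n\to\R^n$ be a $C^1$ map with $a(y,0)=0$. Suppose that for all $y,y'$ and all $|p|,|q|\le L$,
\begin{align}
(a(y,p)-a(y,q))\cdot(p-q)&\ge\lambda^{-1}|p-q|^2,\label{mono}\\
|a(y,p)-a(y',q)|&\le\lambda|p-q|+\lambda\min\{1,|y-y'|\}\,|q|.\label{lip}
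\end{align}
Let $v\in C^2_c(\R^n)$ satisfy $|Dv|\le L$, and put $F=-\dv a(y,Dv)$. Then
$$\sup_t\|Dv\|_t\le C\left(\|Dv\|+\int_\R\|F\|_t\,dt\right),$$
where $C$ depends only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
Put $\alpha=\|Dv\|+\int\|F\|_t\,dt$ and $b=(b',b_n)=a(y,Dv)$. For each $t$, we have $|\hat v(\xi,t)|^2\le2\int|\hat v||\p_s\hat v|\,ds$. Hence
\begin{equation}\label{tang}
\sup_t\|D_yv\|_t^2\le\iint|\xi|\left(|\xi|^2|\hat v|^2+|\p_s\hat v|^2\right)d\xi\,ds=[Dv]^2.
\end{equation}
The equation gives $\int\Delta_hb\cdot D\Delta_hv=\int\Delta_hF\,\Delta_hv$. With \eqref{mono}, \eqref{lip} and Young's inequality, this implies
$$\frac1{2\lambda}\|\Delta_hDv\|^2\le\int\Delta_hF\,\Delta_hv+C\min\{1,|h|^2\}\,\|Dv\|^2.$$
We integrate against $c_n|h|^{-n}dh$, noting that $\min\{1,|h|^2\}|h|^{-n}$ is integrable on $\R^{n-1}$. Plancherel's theorem and \eqref{tang} yield
$$\frac1{2\lambda}[Dv]^2\le\iint|\xi||\hat F||\hat v|\,d\xi\,dt+C\|Dv\|^2\le[Dv]\int\|F\|_t\,dt+C\|Dv\|^2.$$
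So $[Dv]\le C\alpha$. By \eqref{half} and \eqref{lip}, also $[b]\le C\alpha$.

It remains to estimate $\p_tv$. Let $N=\sup_t\|b_n\|_t$. We multiply $\p_tb_n=-\dv_yb'-F$ by $2b_n$ and integrate over $\R^{n-1}\times(-\infty,t)$. This gives
$$N^2\le2[b'][b_n]+2N\int\|F\|_t\,dt,$$
so $N\le C\alpha$. Taking $p=Dv$ and $q=(D_yv,0)$ in \eqref{mono}, we find $|\p_tv|\le C(|b_n|+|D_yv|)$. Together with \eqref{tang}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
After a rotation, there are $\gamma\in C^2_c(\R^{n-1})$ and a compact set $A\subset\R^{n-1}$ with $|A|>0$ such that the graph of $\gamma$ over $A$ lies in $K$. The map $\Psi(y,t)=(y,t+\gamma(y))$ is a volume preserving $C^2$ diffeomorphism. In this proof, constants may depend on $\gamma$ but not on $j$.

Let $\psi_j$ be a mollification at scale $1/j$ of the characteristic function of $A$. Let $\varphi_j\ge0$ be a mollifier on $\R$ at the same scale. Define $\si_j$ by
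$$\si_j(\Psi(y,t))=\ep\,\psi_j(y)\varphi_j(t).$$
The integral of $\si_j$ over any line parallel to the $t$-axis is at most $\ep$. So we can fix $\ep=\ep(n)>0$ such that $\si_j$ is admissible for all large $j$. Moreover, $\int\si_j=\ep|A|$, and the supports of $\si_j$ eventually lie in any neighborhood of $K$.

\emph{Step 1: approximate solutions.}
Choose a smooth function $\beta$ on $[0,\infty)$ with $\beta'>0$ and $\beta'$ constant near infinity, such that $\beta(s)\ge s/\sqrt{1+s^2}$ with equality for $s\le\La+1$. Put $\widetilde T(p)=\beta(|p|)p/|p|$. The problem
$$-\dv\widetilde T(Du_j)=f_j:=\si_j\,\chi(|Du_j|^2)\quad\text{on }B_2,\qquad u_j=0\quad\text{on }\p B_2,$$
is uniformly elliptic and has bounded right-hand side. So it has a solution $u_j\in C^2(\overline B_2)$ (see Chapter 15 in \cite{GT}).

The function $f_j$ is admissible, and $\widetilde T(p)\cdot p\ge T(p)\cdot p$. Thus the proof of \eqref{bounds} applies to $u_j$ with the same constant. In particular, $|Du_j|\le\La$ on $\p B_2$. Let $e$ be a unit vector. Since $\La\ge2$, we have $f_j=0$ on the open set $\{\p_eu_j>\La\}$. There $\p_eu_j$ solves a linear elliptic equation without zeroth order term, and it equals $\La$ on the boundary. By the maximum principle, this set is empty. Hence
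\begin{equation}\label{Lipj}
|Du_j|\le\La\quad\text{on }B_2,\qquad\text{and so}\qquad u_j=u_{f_j}.
\end{equation}

\emph{Step 2: the source does not disappear.}
We claim that $\liminf\int f_j>0$. Suppose instead that $\int f_j\to0$ along a subsequence. Then $\int T(Du_j)\cdot Du_j=\int f_ju_j\to0$. By \eqref{Lipj}, $u_j\to0$ in $W^{1,2}(B_2)$ and uniformly. Hence also $u_j\to0$ in $C^2_{loc}(B_2\setminus\overline B_1)$.

Fix $\zeta\in C^\infty_c(B_2)$ with $\zeta=1$ on $B_{3/2}$. Then
$$-\dv T(D(\zeta u_j))=f_j+e_j\quad\text{on }\R^n,$$
where $e_j$ is supported in $\spt\zeta\setminus B_{3/2}$ and tends to $0$ uniformly. Put $v_j=(\zeta u_j)\circ\Psi$ and $J=(D\Psi)^{-1}$. The matrix $J$ depends only on $y$, is of class $C^1$, and is the identity for large $|y|$. Since $\det J=1$, we have
$$-\dv a(y,Dv_j)=F_j:=(f_j+e_j)\circ\Psi,\qquad\text{where }a(y,p)=J(y)\,T(J(y)^{\top}p).$$
The gradients $Dv_j$ are uniformly bounded, and $\|Dv_j\|\to0$. The hypotheses of Lemma \ref{slice} hold with $L$ and $\lambda$ independent of $j$. From $0\le f_j\circ\Psi\le\ep\varphi_j(t)$ and the Cauchy-Schwarz inequality,
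$$\int\|f_j\circ\Psi\|_t\,dt\le\int\left(\ep\varphi_j(t)\int_{\R^{n-1}}f_j(\Psi(y,t))\,dy\right)^{1/2}dt\le\left(\ep\int f_j\right)^{1/2}.$$
Thus $\int\|F_j\|_t\,dt\to0$, and Lemma \ref{slice} gives $\sup_t\|Dv_j\|_t\to0$. Consequently,
$$\int\si_j|Du_j|^2\le C\int\varphi_j(t)\|Dv_j\|_t^2\,dt\to0.$$
But $\chi(s)\ge1-s$ for $s\ge0$, so
$$\int f_j\ge\int\si_j-\int\si_j|Du_j|^2\to\ep|A|>0.$$
This contradiction proves the claim.

By \eqref{Lipj}, a subsequence of $u_j$ converges uniformly to a Lipschitz function $u$ that vanishes on $\p B_2$. By Lemma \ref{limit} and Step 2, $u$ solves \eqref{MSE} on $B_2\setminus K$ and has positive flux.
\end{proof}

\section{The characterization of removable sets}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(1)\Rightarrow(2)$ is the classical theorem of \cite{N,DS,Mi,Si}. Under (1), the set $\Om\setminus E$ is dense in $\Om$, so (3) follows as well.

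Now suppose $\Hm^{n-1}(E)>0$. Equation \eqref{MSE} is invariant under translations and dilations of graphs, so we may assume $\overline\Om\subset B_1$. Fix $x_0\in\Om\setminus E$. The set $E$ is covered by countably many closed balls contained in $\Om\setminus\{x_0\}$. For one of them, say $\overline B_\rho(x_1)$, the compact set $K=E\cap\overline B_\rho(x_1)$ has $\Hm^{n-1}(K)>0$.

If $K$ meets some $C^2$ hypersurface in positive $\Hm^{n-1}$-measure, we apply Theorem \ref{smooth}. Otherwise, a nonzero Frostman measure $\si$ on $K$ satisfying \eqref{growth} vanishes on every $C^2$ hypersurface, and we apply Theorem \ref{rough} with $\delta=\si(K)/2$. In both cases we obtain $u\in C^0(\overline B_2)$ that solves \eqref{MSE} on $B_2\setminus K$ and has $\flux(u)>0$.

Suppose that $u|_{\Om\setminus E}$ extends to a solution $v$ on $\Om$. Both $u$ and $v$ are real analytic on the connected open set $\Om\setminus\overline B_\rho(x_1)$, and they agree near $x_0$. So they agree on all of this set. Take $\phi\in C^\infty_c(\Om)$ equal to $1$ near $\overline B_\rho(x_1)$. Then
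$$\flux(u)=\int T(Dv)\cdot D\phi=0,$$
a contradiction. Hence both (2) and (3) fail.
\end{proof}

\begin{remark}
The modulus of continuity in Theorem \ref{rough} comes from a compactness argument and depends on $\si$. The proof does not decide whether continuity can be replaced by H\"older continuity in statement (3) of Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} F. Almgren, \emph{Optimal isoperimetric inequalities}, Indiana Univ. Math. J. \textbf{35} (1986), 451--547.

\bibitem{B} L. Bers, \emph{Isolated singularities of minimal surfaces}, Ann. of Math. (2) \textbf{53} (1951), 364--386.

\bibitem{C} L. Carleson, \emph{Selected problems on exceptional sets}, Van Nostrand, Princeton, 1967.

\bibitem{DTW} Q. Dai, N. S. Trudinger and X.-J. Wang, \emph{The mean curvature measure}, J. Eur. Math. Soc. \textbf{14} (2012), 779--800.

\bibitem{DaS} G. David and S. Semmes, \emph{Quasiminimal surfaces of codimension 1 and John domains}, Pacific J. Math. \textbf{183} (1998), 213--277.

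\bibitem{DS} E. De Giorgi and G. Stampacchia, \emph{Sulle singolarit\`a eliminabili delle ipersuperficie minimali}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) \textbf{38} (1965), 352--357.

\bibitem{F} R. Finn, \emph{Isolated singularities of solutions of non-linear partial differential equations}, Trans. Amer. Math. Soc. \textbf{75} (1953), 385--404.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{LC} G. P. Leonardi and G. E. Comi, \emph{The prescribed mean curvature measure equation in non-parametric form}, arXiv:2302.10592.

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{MS} U. Menne and M. Santilli, \emph{A geometric second-order-rectifiable stratification for closed subsets of Euclidean space}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 1185--1198; arXiv:1703.09561.

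\bibitem{MZ} N. G. Meyers and W. P. Ziemer, \emph{Integral inequalities of Poincar\'e and Wirtinger type for BV functions}, Amer. J. Math. \textbf{99} (1977), 1345--1360.

\bibitem{Mi} M. Miranda, \emph{Sulle singolarit\`a eliminabili delle soluzioni dell'equazione delle superfici minime}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 129--132.

\bibitem{N} J. C. C. Nitsche, \emph{On new results in the theory of minimal surfaces}, Bull. Amer. Math. Soc. \textbf{71} (1965), 195--270.

\bibitem{PT} N. C. Phuc and M. Torres, \emph{Characterizations of the existence and removable singularities of divergence-measure vector fields}, Indiana Univ. Math. J. \textbf{57} (2008), 1573--1597.

\bibitem{P} A. V. Pokrovskii, \emph{Removable singularities of solutions of the minimal surface equation}, Funktsional. Anal. i Prilozhen. \textbf{39} (2005), no. 4, 62--68.

\bibitem{Sc} R. Sch\"atzle, \emph{Quadratic tilt-excess decay and strong maximum principle for varifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 171--231.

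\bibitem{Si} L. Simon, \emph{On a theorem of de Giorgi and Stampacchia}, Math. Z. \textbf{155} (1977), 199--204.

\bibitem{Z} W. P. Ziemer, \emph{The nonhomogeneous minimal surface equation involving a measure}, Pacific J. Math. \textbf{167} (1995), 183--200.

\end{thebibliography}

\end{document}
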